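\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Tr}{T_{\mathrm{res}}}
\newcommand{\Te}{T_{\mathrm{ext}}}

\title{Dynamics of the exponents for all times in a stochastic population model with transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Champagnat, M\'el\'eard and Tran introduced an individual-based model of bacterial evolution with mutation, competition and horizontal transfer, in which subpopulation sizes are powers of the carrying capacity $K$. They proved that the exponents converge on the time scale $\log K$ up to a time $T_0$ where their construction stops, and left open whether $T_0$ is generically infinite. We describe the exponents at all times, under a non-resonance condition on the transfer rate and the trait grid. Changes of dominant trait never accumulate, and a tie between any number of traits is resolved by the unique equilibrium of a zero-sum game. For every mutation exponent $\alpha$ and every time horizon, the process concentrates on finitely many explicit piecewise affine paths. For all but countably many $\alpha$, these paths cannot separate before the population either dies out or recovers from a size too small to produce mutants. We deduce convergence to a deterministic limit on the whole half-line for all but countably many $\alpha$, for every transfer rate outside $[3,4]$ and every fine enough grid. Generic uniqueness after such a recovery remains open.
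\end{abstract}

\noindent Keywords: horizontal gene transfer, individual-based models, logarithmic scaling, zero-sum games, Skorokhod reflection, evolutionary suicide.

\section{Introduction and presentation of the model}

Bacteria pass genes to their offspring, and also to unrelated cells through plasmids. A plasmid can spread in this way even if it slows down cell division. The conflict between transfer and selection can make a population oscillate or drive it to extinction. Building on \cite{BCFMT}, Champagnat, M\'el\'eard and Tran \cite{CMT} proposed a stochastic model showing both behaviours, and described it on logarithmic scales up to a certain time $T_0$. Since the oscillations are recurrent, one would like a description valid at all times. This is the aim of the present paper.

\medskip
We recall the model. Fix $\delta\in(0,4)$, $\tau>0$, $C>0$ and $\alpha\in(0,1)$, and let $L=\lfloor 4/\delta\rfloor$. The traits are $0,\delta,\dots,L\delta$, and we refer to $\ell\delta$ as trait $\ell$. Let $N^K_\ell(t)$ be the number of individuals of trait $\ell$ at time $t$, and $|N^K(t)|$ the total number. The process $N^K$ is Markov, with the following transitions.
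\begin{itemize}
\item Each individual of trait $\ell$ reproduces at rate $4-\ell\delta$. If $\ell<L$, the newborn is a mutant of trait $\ell+1$ with probability $p_K=K^{-\alpha_K}$, where $\alpha_K\to\alpha$. Otherwise it has trait $\ell$. (In \cite{CMT}, $\alpha_K=\alpha$.)
\item Each individual dies at rate $1+C|N^K|/K$.
\item Each individual imposes its trait on each individual of smaller trait at rate $\tau/|N^K|$.
\end{itemize}
The invasion fitness of trait $\ell$ in a resident population of trait $j$ is
\[
S_{\ell j}=(j-\ell)\delta+\tau\sign(\ell-j),
\]
with $\sign(0)=0$. When the population has size $o(K)$ and is dominated by $j$, the growth rate of $\ell$ is $\widehat S_{\ell j}=S_{\ell j}+3-j\delta$. The matrix $S$ is antisymmetric. The objects of study are the exponents
\[
\beta^K_\ell(t)=\frac{\log(1+N^K_\ell(t\log K))}{\log K},\qquad 0\le \ell\le L .
\]
A coordinate with index $-1$ is always equal to $0$. Let
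$\mathcal D=\{z\in[0,1]^{L+1}: z_\ell\ge z_{\ell-1}-\alpha \text{ for all }\ell\}$. Throughout the paper we make two assumptions.
\begin{description}
\item[(H)] None of $3/\delta$, $(3+\tau)/\delta$, $(3-\tau)/\delta$ and $\tau/\delta$ is an integer.
\item[(I)] $N^K(0)$ is deterministic, $|N^K(0)|=O(K)$, and $\beta^K(0)\to z^0\in\mathcal D$ with $\max_\ell z^0_\ell=1$. If $z^0_\ell=0$ and $z^0_{\ell-1}<\alpha$, then $N^K_\ell(0)=0$ for large $K$.
\end{description}
The first three conditions in (H) come from \cite{CMT}. The fourth is not stated there; it says that two distinct traits are never neutral, as is assumed in \cite{CKS,BPT}. The initial condition of \cite{CMT} satisfies (I) with $z^0_\ell=(1-\ell\alpha)_+$. We call this $z^0$ \emph{standard}.

\medskip
The main theorem of \cite{CMT} builds the limit of $\beta^K$ phase by phase, with one dominant trait in each phase. The construction stops at a finite time $T_0$ in three situations: three traits are maximal at once, the phases accumulate, or an exponent vanishes exactly at a change of phase. Whether $T_0=\infty$ for almost all parameters is left open in \cite[Section 2.1]{CMT}.

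We remove the first two obstructions (Theorem~\ref{thm:main}): ties of any order can be crossed, and phases never accumulate. Coincidences of the third kind can really make the limit non-unique. We show that they only lead to finitely many alternatives on each bounded time interval. We then prove that they are absent for all but countably many $\alpha$ as long as the population keeps producing mutants, and at all times in explicit ranges of $(\delta,\tau,\alpha)$ (Theorem~\ref{thm:generic}). This uses a criterion for the permanent survival of trait $0$ (Theorem~\ref{thm:persist}).

The phase-by-phase method goes back to \cite{DM,BCS}. It was extended to general mutation graphs by Coquille, Kraut and Smadi \cite{CKS}, and to transfer with dormancy by Blath, Paul and T\'obi\'as \cite{BPT}. Both results stop at simultaneous invasions, and in these models phases can accumulate. Costa, Czuppon and Forien \cite{CCF} recently described a predator-prey system beyond an accumulation point, after modifying its competition rates; they also stop at simultaneous invasions. Our proof is instead based on compactness. A semimartingale decomposition of the exponents was used in this way in \cite{CMMT1}, for supercritical branching populations. The ambiguity caused by paths that touch the extinction threshold also appears in \cite{CMMT2}, in a model without interaction. Two ideas come from game theory: time averages of replicator dynamics follow best-response dynamics \cite{HSV}, which for zero-sum games are piecewise affine Hamiltonian flows \cite{vS}; and equilibria of tournament games are unique for parity reasons \cite{LLL}.

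The results are stated in Section~\ref{sec:results} and illustrated in Section~\ref{sec:examples}. They are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Appendix~\ref{app:game} deals with the game $S$, and Appendix~\ref{app:bd} contains the probabilistic estimates.

\section{Main results}\label{sec:results}

\subsection{Asymptotic dynamics}

For each nonempty set $J$ of traits, there is a unique probability vector $q^J$ carried by $J$ such that
\begin{equation}\label{eq:nash}
(Sq^J)_\ell\le 0\qquad\text{for all }\ell\in J .
\end{equation}
This is proved in Lemma~\ref{lem:game}, which also shows that $(Sq^J)_\ell=0$ when $q^J_\ell>0$, and that the mean trait $\bar x(q^J)=\delta\sum_j jq^J_j$ belongs to $\delta\Z$. In particular it is never equal to $3$.

For $z\in\mathcal D$, put $M(z)=\max_\ell z_\ell$. If $z\neq0$, let $J(z)=\{\ell: z_\ell=M(z)\}$ be the set of \emph{dominant} traits, $q(z)=q^{J(z)}$ and $\bar x(z)=\bar x(q(z))$. Define the growth rates
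\[
g_\ell(z)=(Sq(z))_\ell+r(z),\qquad
r(z)=\begin{cases}0&\text{if } M(z)=1\text{ and }\bar x(z)<3,\\ 3-\bar x(z)&\text{otherwise.}\end{cases}
\]
If $J(z)=\{j\}$, then $g_\ell(z)$ is $S_{\ell j}$ or $\widehat S_{\ell j}$. We say that $\ell$ is \emph{free} if $z_\ell>(z_{\ell-1}-\alpha)_+$. Dominant traits are free. Along a path $\beta$ we write $M(t)$ for $M(\beta(t))$, and so on. ``Piecewise affine'' always means continuous with finitely many pieces on each bounded interval.

\begin{defi}\label{def:adm}
A piecewise affine path $\beta:[0,\infty)\to\mathcal D$ with $\beta(0)=z^0$ is \emph{admissible} if the following hold for every $\ell$.
\begin{description}
\item[(A1)] For almost every $t$ with $\beta_\ell(t)>0$ we have $\dot\beta_\ell(t)\ge g_\ell(t)$, with equality if $\ell$ is free.
\item[(A2)] If $\beta_{\ell-1}(t)<\alpha$ and $\beta_\ell$ vanishes on $[(t-\varepsilon)_+,t]$ for some $\varepsilon>0$, then $\beta_\ell$ vanishes just after $t$.
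\end{description}
A time $t>0$ with $M(t)>0$ is a \emph{switching time} if $J(t)$ contains a trait that is not dominant just before $t$. We say that $\beta_\ell$ \emph{hits zero} at $t$ if $\beta_\ell(t)=0$ and $\beta_\ell>0$ just before $t$. A time $t>0$ is \emph{critical} if
\begin{itemize}
\item it is a switching time, and either some exponent hits zero at $t$ or $M(t)=\alpha$; or
\item $M(t)=0$ and at least two exponents hit zero at $t$.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:main}
Assume \textup{(H)} and \textup{(I)}.
\begin{description}
\item[\textmd{(i)}] For every $T<\infty$, the set $\mathcal B_T$ of restrictions to $[0,T]$ of admissible paths is finite and nonempty, and
\[
\min_{\beta\in\mathcal B_T}\ \sup_{t\le T}|\beta^K(t)-\beta(t)|\xrightarrow[K\to\infty]{}0\quad\text{in probability.}
\]
\item[\textmd{(ii)}] Let $\beta$ be admissible and let $t\ge0$ be non-critical. If $M(t)=0$, then $\beta$ vanishes after $t$. If $M(t)>0$, the right derivative $v$ of $\beta$ at $t$ is given recursively by
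\begin{equation}\label{eq:rule}
v_\ell=\begin{cases}
g_\ell(t)&\text{if $\ell$ is free},\\
g_\ell(t)\vee v_{\ell-1}&\text{if }\beta_\ell(t)=\beta_{\ell-1}(t)-\alpha,\text{ and }\beta_\ell(t)>0\text{ or }v_{\ell-1}>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
At a critical time with $M(t)>0$ the same rule holds, except that the value in the last line may also be $g_\ell(t)$. All admissible paths have the same first critical time $T_*\in(0,\infty]$, and they coincide with one path $\beta$ until that time. Hence $\beta^K\to\beta$ in probability, uniformly on $[0,T]$, for every finite $T\le T_*$.
\item[\textmd{(iii)}] For every finite $T\le T_*$, in probability and with $0/0=0$,
\[
\int_0^T\frac{N^K_\ell(s\log K)}{|N^K(s\log K)|}\,ds\to\int_0^T q_\ell(s)\ind_{M(s)>0}\,ds,\qquad
\int_0^T\frac{|N^K(s\log K)|}{K}\,ds\to\int_0^T\frac{3-\bar x(s)}{C}\ind_{M(s)=1}\,ds .
\]
If $0<a'<a<b\le T$, and if $\beta_\ell=0$ and $\beta_{\ell-1}<\alpha$ on $[a',b]$, then with probability tending to $1$ we have $N^K_\ell(t\log K)=0$ for all $t\in[a,b]$.
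\end{description}
\end{thm}

\begin{rem}
The switching times are the times $s_k$ of \cite{CMT}. They do not accumulate, and as long as only two traits tie, \eqref{eq:rule} is the dynamics found there. We do not claim that triple ties are non-generic; the theorem makes this unnecessary. Critical times are those of the third stopping rule of \cite{CMT}, together with the coincidence $M(t)=\alpha$. The latter is not listed in \cite{CMT}, but is of the type excluded in \cite[Theorem 2.2 (iv)(d)]{CKS}.
\end{rem}

\subsection{Convergence on the whole half-line and survival of trait 0}

From now on in this section, $z^0$ is standard. The field $\F=\mathbb Q(\delta,\tau)$ is countable. For an admissible path, define the \emph{rescue time} and the \emph{extinction time}
\[
\Tr=\inf\Big\{t: M(t)=\alpha\text{ and }\min_{s\le t}M(s)<\alpha\Big\},\qquad \Te=\inf\{t:M(t)=0\}.
\]
Thus $\Tr$ is the first time at which a population that had become too small to produce mutants starts producing them again. When $\tau>\delta$, put
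\begin{equation}\label{eq:c}
\rho=\frac\tau\delta,\qquad \kappa_i=\frac{(\rho-i)_+}{\rho-1},\qquad c_j=\sum_{i=1}^j\kappa_i,\qquad c=c_{\lfloor\rho\rfloor},\qquad m_0=1-\alpha c .
\end{equation}
The constant $m_0$ is that of \cite[Section 2.2]{CMT}. We say that the grid is \emph{fine} if
\begin{equation}\label{eq:fine}
\tau<3\quad\text{and}\quad \delta\le\min\Big(\frac\tau5,\frac{\tau(3-\tau)}8\Big).
\end{equation}

\begin{thm}\label{thm:generic}
Assume \textup{(H)} and \textup{(I)} with $z^0$ standard, and let $\alpha\notin\F$.
\begin{description}
\item[\textmd{(i)}] No admissible path has a critical time before $\Tr\wedge\Te$. If $\Te<\Tr$ and a single trait is dominant just before $\Te$, then $T_*=\infty$.
\item[\textmd{(ii)}] We have $T_*=\infty$, so that $\beta^K$ converges to a deterministic limit uniformly on every compact subset of $[0,\infty)$, in each of the following cases:
\begin{description}
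\item[\textmd{(a)}] $\tau<\delta$, or $L\delta<3$;
\item[\textmd{(b)}] $\tau>L\delta$ (in particular $\tau>4$), or $\tau>\delta$ and $m_0<0$;
\item[\textmd{(c)}] $\delta<\tau<3$ and $m_0>\alpha$;
\item[\textmd{(d)}] the grid is fine.
\end{description}
\end{description}
\end{thm}

It is shown in \cite{CMT} that the sign of $m_0$ decides whether trait $0$ survives the first cycle. The next result covers all later cycles, and holds for $\alpha\in\F$ as well.

\begin{thm}\label{thm:persist}
Assume \textup{(H)} and \textup{(I)} with $z^0$ standard, $\delta<\tau<3\wedge L\delta$ and $m_0>0$. Suppose that $m_0>\alpha$ or that the grid is fine. Then every admissible path satisfies $\beta_0(t)\ge m_0$ and $M(t)>\alpha$ for all $t\ge0$. Consequently, for all $T,\varepsilon>0$,
\[
\PP\big(N^K_0(t)\ge K^{m_0-\varepsilon}\text{ for all }t\le T\log K\big)\to1 .
\]
\end{thm}

\begin{rem}
We have not proved that $T_*=\infty$ for almost all parameters. The cases left out of Theorem~\ref{thm:generic}(ii) have $\delta<\tau<L\delta$ and $L\delta>3$, and either $3<\tau<4$ with $\alpha<1/c$, or $\tau<3$ with a grid that is not fine and $1/(1+c)<\alpha<1/c$. Theorems~\ref{thm:main} and~\ref{thm:generic}(i) still apply there, but we cannot exclude a critical time after a rescue, or at an extinction with several dominant traits. We also do not compute the probabilities of the alternatives at a critical time.
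\end{rem}

\section{Three examples}\label{sec:examples}

\subsection{A triple tie in every period}
Let $\tau=3\delta/2$ with $\delta<1$ and $6/\delta\notin\Z$, let $\alpha<1/L$, and take $z^0$ standard. Put $h=2\alpha/\delta$. By \eqref{eq:rule}, the first five coordinates of $(1-\beta)/\alpha$ at times $h,2h,3h,4h$ are
\[
(0,0,1,2,3),\qquad(1,0,0,1,2),\qquad(0,1,0,0,1),\qquad(0,0,1,2,3),
\]
and the higher traits are never free. At time $3h$, traits $0$, $2$ and $3$ tie, so $T_0=3h$ in \cite{CMT}. Since $S_{02}>0$ and $S_{03}>0$, the vector $q^{\{0,2,3\}}$ is the point mass at $0$. No time is critical, and the limit has period $3h$ on $[h,\infty)$.

\subsection{Coexistence}
Let $\delta<\tau<2\delta<4$ and $z^0_\ell=(1-(\ell-2)_+\alpha)_+$. Then
\[
q^{\{0,1,2\}}=(1-\delta/\tau,\ 2\delta/\tau-1,\ 1-\delta/\tau),\qquad \bar x=\delta,
\]
and $g_\ell<0$ for $\ell\ge3$. The limit is constant. Three traits keep the exponent $1$ forever, and their time-averaged frequencies are given by $q^{\{0,1,2\}}$.

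\subsection{Branching at a critical time}
Let $3<\tau<2\delta<4$, so that $L=2$, and take $z^0$ standard; see \cite[Section 3.2]{CMT}. At time $2\alpha/(\tau-\delta)$ we have $\beta=(1-\alpha,1,1)$. Then $\beta_0$ and $\beta_2$ decrease at speeds $\tau-3$ and $2\delta-3$. They hit zero at the same time $t^*$ exactly when $\alpha=\alpha^*:=(2\delta-\tau)/(2\delta-3)$, and $\beta_1$ has vanished earlier.

If $\alpha$ is slightly larger than $\alpha^*$, the population dies out. If $\alpha$ is slightly smaller, trait $0$ takes over at a small positive level and then grows at speed $3$. In both cases Theorem~\ref{thm:main}(ii) applies up to time $t^*+\alpha^*/6$. A diagonal argument gives two sequences $\alpha_K\to\alpha^*$ along which $\beta_0^K(t^*+\alpha^*/6)$ tends to $0$ and to $\alpha^*/2$ respectively. Interlacing them, we see that under the assumptions of Theorem~\ref{thm:main}, $\beta^K$ need not converge after $T_*$.

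\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

\subsection{Main ideas of the proof}

When several traits are dominant, their frequencies may oscillate quickly, and we do not try to follow them. We only keep their time integrals, which are compact. Every limit point then solves a relaxed system, defined below. In that system, antisymmetry forces the average frequency just after a given time to be an equilibrium of $S$, and the average frequency just before it to be an equilibrium of $-S$. Both equilibria are unique. The first fact resolves the ties, and the second prevents accumulation.

\subsection{Weak solutions}

A \emph{weak solution} on $[0,T]$ or $[0,\infty)$ consists of a Lipschitz path $\beta$ in $\mathcal D$ with $\beta(0)=z^0$, and of bounded measurable functions $q_0,\dots,q_L,\lambda\ge0$, such that the following hold with
\begin{equation}\label{eq:f}
f_\ell=3-\ell\delta+\tau\sum_j\sign(\ell-j)q_j-\lambda .
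\end{equation}
\begin{description}
\item[(W1)] Almost everywhere, $q_\ell=0$ if $\beta_\ell<M$; $\sum_jq_j=1$ if $M>0$; and $\lambda=0$ if $M<1$.
\item[(W2)] Almost everywhere on $\{\beta_\ell>0\}$, $\dot\beta_\ell\ge f_\ell$, with equality if $\ell$ is free.
\item[(W3)] For each $\ell$ and each connected component $U$ of $\{\beta_{\ell-1}<\alpha\}$, there is $\zeta\in[0,\infty]$ such that $\dot\beta_\ell=f_\ell$ and $\sum_jq_j=1$ a.e.\ on $U\cap[0,\zeta)$, while $\beta_\ell=q_\ell=0$ a.e.\ on $U\cap(\zeta,\infty)$. If $0\in U$ and $z^0_\ell=0$, then $\zeta=0$.
\end{description}
When $\sum_jq_j=1$, we have $f_\ell=(Sq)_\ell+3-\bar x(q)-\lambda$.

\begin{prop}\label{prop:weak}
Let $(\beta,q,\lambda)$ be a weak solution. Then $\beta$ is piecewise affine and satisfies \textup{(A1)} and \textup{(A2)}. Almost everywhere, $q=q(\beta)\ind_{M>0}$ and $\lambda=(3-\bar x(\beta))\ind_{M=1}$. Moreover $f_\ell\neq0$ a.e.\ on $\{\beta_\ell=0,\ \sum_jq_j=1\}$. Conversely, every admissible path is a weak solution, with these $q$ and $\lambda$.
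\end{prop}

\begin{proof}
\emph{Step 1: $q$ is constant on each side of every time.} Fix $t_0$, and let $V$ be a small open interval with endpoint $t_0$, on either side of it. If $M(t_0)>0$, let $J=J(\beta(t_0))$; these traits are free on $V$. If $M(t_0)=0$, then (W3) applies to every trait near $t_0$. We shrink $V$ so that it contains none of the corresponding times $\zeta$, and let $J$ be the set of traits for which $V$ lies before $\zeta$. If $J$ is empty, $\beta$ and $q$ vanish on $V$.

In all other cases, a.e.\ on $V$, $q$ is a probability vector carried by $\{\ell\in J:\beta_\ell=M\}$. Also, every $\ell\in J$ satisfies $\beta_\ell(t_0)=M(t_0)$ and $\dot\beta_\ell=f_\ell$ a.e.\ on $V$. Since $\dot\beta_\ell=\dot M$ a.e.\ on $\{\beta_\ell=M\}$ and $q\cdot Sq=0$,
\begin{equation}\label{eq:Mdot}
\dot M=\sum_\ell q_\ell f_\ell=3-\bar x(q)-\lambda,\qquad\text{so that}\qquad f_\ell=(Sq)_\ell+\dot M\quad\text{for all }\ell .
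\end{equation}
Let $\bar q_t=(t-t_0)^{-1}\int_{t_0}^tq(s)\,ds$. For $t\in V$ and $\ell\in J$ we obtain
\[
(t-t_0)\,(S\bar q_t)_\ell=\beta_\ell(t)-M(t)\le0 .
\]
By Lemma~\ref{lem:game}(ii), $\bar q_t$ does not depend on $t\in V$. So $q$ is a.e.\ constant on $V$, and $Sq$ vanishes on its support. If $V$ lies to the right of $t_0$, this constant is $q^J$.

\emph{Step 2: $\beta$ is piecewise affine.} We use an elementary fact: a nonnegative Lipschitz function on an interval, whose derivative equals a given constant a.e.\ where the function is positive, has at most two affine pieces. By Step 1 and compactness, $[0,T]$ splits into finitely many intervals on which either $\beta=q=0$, or $q$ is a constant probability vector. Consider an interval of the second kind. By \eqref{eq:Mdot} and (W1), the fact applies to $1-M$. Hence all the $f_\ell$ are piecewise constant. Suppose that $\beta_{\ell-1}$ is piecewise affine. Subdivide so that $f_\ell$ is constant, $\beta_{\ell-1}$ is affine and $\beta_{\ell-1}-\alpha$ does not change sign. By (W2), the fact applies to $\beta_\ell-(\beta_{\ell-1}-\alpha)_+$. Induction on $\ell$ concludes.

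\emph{Step 3: identification.} By Step 1, $q=q(\beta)$ a.e.\ on $\{M>0\}$. Where $M<1$ we have $\lambda=0$. On an interval where $M=1$, \eqref{eq:Mdot} gives $\lambda=3-\bar x\ge0$, so $\bar x<3$. In both cases $\dot M=r(\beta)$ and $f_\ell=g_\ell(\beta)$, which proves (A1). On an interval where $M=0$, we must have $q=0$, since otherwise $\dot M=3-\bar x(q)\ne0$ by Lemma~\ref{lem:game}(i) and (H).

It follows that a.e.\ on $\{\beta_\ell=0,\sum_jq_j=1\}$ we have $M>0$ and $q_\ell=0$. By Lemma~\ref{lem:game}(i), $f_\ell$ then lies in $\pm\tau+\delta\Z$ or in $3\pm\tau+\delta\Z$, so it is nonzero by (H). Therefore, in (W3), $\beta_\ell$ cannot vanish on a nontrivial subinterval of $U\cap[0,\zeta)$. This gives (A2).

\emph{Step 4: converse.} Let $\beta$ be admissible. Applying (A1) to a trait with $q_\ell>0$ gives $\dot M=r$ a.e.\ on $\{M>0\}$. Hence $\lambda\ge0$ and $f_\ell=g_\ell$ there, and (W1) and (W2) hold. For (W3), let $\zeta$ be the infimum of the times in $U$ just after which $\beta_\ell$ vanishes, and use (A2).
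\end{proof}

\subsection{Slopes, uniqueness and finiteness}

We prove part (ii). We shall often use the identity
\begin{equation}\label{eq:diff}
g_\ell-g_{\ell-1}=\tau(q_{\ell-1}+q_\ell)-\delta,\qquad 1\le\ell\le L .
\end{equation}
Let $\beta$ be admissible, and suppose first that $M(t)>0$. By Step 1 above, $q$ equals $q(t)$ just after $t$. Hence $r$ and $g$ also equal $r(t)$ and $g(t)$ just after $t$. If $t>0$ is not a switching time, then $J(t)=J(t-)$. In that case $q(t)=q(t-)$ and $r(t)\le r(t-)$, so
\begin{equation}\label{eq:nonswitch}
g_\ell(t)\le g_\ell(t-)\quad\text{for all }\ell .
\end{equation}

The first line of \eqref{eq:rule} follows from (A1). In the situation of the second line, $\beta_\ell>0$ just after $t$, so $v_\ell\ge g_\ell(t)$, and $v_\ell\ge v_{\ell-1}$ because $\beta\in\mathcal D$. If $v_\ell>v_{\ell-1}$, then $\ell$ is free just after $t$ and $v_\ell=g_\ell(t)$.

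In the situation of the third line, $\beta_\ell(t)=0$, and $\beta_{\ell-1}\le\alpha$ just after $t$. Suppose $v_\ell>0$. Then $\ell$ is free just after $t$, so $v_\ell=g_\ell(t)$. We show that $t$ is critical.
\begin{itemize}
\item Suppose that $\beta_\ell$ hits zero at $t$. Then $g_\ell(t-)<0<g_\ell(t)$ by (A1). By \eqref{eq:nonswitch}, $t$ is a switching time, and it is critical.
\item Otherwise, (A2) forces $\beta_{\ell-1}(t)=\alpha$, and then $g_{\ell-1}(t)\le v_{\ell-1}\le0<g_\ell(t)$. Since $q_\ell(t)=0$, \eqref{eq:diff} gives $q_{\ell-1}(t)>0$. Hence $M(t)=\alpha$, so $t>0$, and $v_{\ell-1}=3-\bar x(t)<0$. If $t$ were not a switching time, we would have $\beta_{\ell-1}=M>\alpha$ just before $t$, and $\beta_\ell$ would hit zero at $t$. So $t$ is again critical.
\end{itemize}

Suppose now that $M(t)=0$ and $t$ is not critical. By (A2), the exponents that do not hit zero at $t$ vanish just after $t$. If $\beta_j$ hits zero at $t$, then $j$ is the only dominant trait just before $t$, so $3-j\delta<0$. If $\beta_j$ were positive just after $t$, it would have this negative slope, which is absurd. So $\beta=0$ just after $t$, and then forever by (A2).

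Thus two admissible paths can only separate at a critical time. Whether $t$ is critical depends only on the path on $[0,t]$. This proves the assertions on $T_*$.

\medskip
We next show that $\mathcal B_T$ is finite. Call \emph{node} the restriction of an admissible path to $[0,t]$, where $t$ is $0$, $T$, or a critical time in $(0,T)$. Ordered by extension, the nodes form a tree. By (A1) and induction on $\ell$, all slopes of admissible paths lie in the finite set $\{0\}\cup\{g_m(z):z\in\mathcal D\setminus\{0\},\ 0\le m\le L\}$. A node and the right derivative at its endpoint determine the next node. So each node has finitely many children.

If $\mathcal B_T$ were infinite, K\"onig's lemma would give an infinite branch. It defines a Lipschitz path on some $[0,t_\infty)$ with $t_\infty\le T$, which extends to a weak solution on $[0,t_\infty]$ with infinitely many critical times. This is impossible, since that solution is piecewise affine by Proposition~\ref{prop:weak}.

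\subsection{Convergence}

Put $q^K_\ell(t)=N^K_\ell(t\log K)/|N^K(t\log K)|$ and $\lambda^K(t)=C|N^K(t\log K)|/K$. Let $f^K_\ell$ be given by \eqref{eq:f} with these functions. We use the decomposition
\[
\beta^K_\ell=\beta^K_\ell(0)+F^K_\ell+R^K_\ell+\varepsilon^K_\ell
\]
of Lemma~\ref{lem:bd}. Realize all the processes on one probability space. From any sequence of values of $K$, extract a subsequence along which the convergences in Lemma~\ref{lem:bd} hold almost surely and the events in its part (e) almost surely occur only finitely often, for all integers $T,k$ and all rational $\eta>0$. Fix an outcome for which this is the case.

On each bounded interval, $F^K_\ell$, $\int_0^\cdot q^K_\ell$ and $\int_0^\cdot\lambda^K$ are Lipschitz with a constant independent of $K$ and of the interval, once $K$ is large. Any further subsequence therefore has a subsequence along which they converge locally uniformly, to $F_\ell$, $\int_0^\cdot q_\ell$ and $\int_0^\cdot\lambda$. We show that $\beta^K$ then converges, and that the limit is a weak solution.

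\emph{Step 1: reflection.} Put $X_\ell=z^0_\ell+F_\ell$. Since $R^K_0=0$, $\beta^K_0$ converges to $X_0$. Suppose that $\beta^K_{\ell-1}$ converges locally uniformly to a Lipschitz function $\beta_{\ell-1}$. Put
\[
H=\beta_{\ell-1}-\alpha-X_\ell,\qquad R(t)=\sup_{s\le t}H(s)_+ .
\]
Note that $H(0)\le0$. Fix $T$ and $\eta>0$. For large $K$, the function $y^K=\beta^K_{\ell-1}-\alpha_K-\beta^K_\ell$ is within $\eta$ of $H-R^K_\ell$ on $[0,T]$. If $s\le t\le T$ and $R^K_\ell(s)\ge R(t)+2\eta$, then $y^K(s)\le-\eta$, so $\dot R^K_\ell(s)\le4K^{-\eta}$ by Lemma~\ref{lem:bd}(c). Therefore
\[
R^K_\ell\le R+2\eta+4TK^{-\eta}\quad\text{on }[0,T].
\]
Choose $h>0$ such that $H$ varies by at most $\eta$ on subintervals of $[0,T]$ of length $h$. Suppose that $R^K_\ell(s)<H(s)-3\eta$. Then $s>h$, and $y^K\ge\eta$ on $[s-h,s]$. Lemma~\ref{lem:bd}(c) gives $R^K_\ell(s)\ge h\delta K^\eta/4$, which is impossible for large $K$. As $R^K_\ell$ is nonnegative and nondecreasing, we get $R^K_\ell\ge R-3\eta$.

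Hence $\beta^K_\ell$ converges locally uniformly to the Lipschitz function $\beta_\ell=X_\ell+R$. We have $\beta_\ell\ge\beta_{\ell-1}-\alpha$, and $R$ is locally constant where this inequality is strict. By Lemma~\ref{lem:bd}(a), $\beta$ takes its values in $\mathcal D$.

\emph{Step 2: \textup{(W1)} and \textup{(W2)}.} Property (W1) follows from the bounds
\[
q^K_\ell\le \frac{K^{\beta^K_\ell}}{K^{M(\beta^K)}-1},\qquad\lambda^K\le C(L+1)K^{M(\beta^K)-1},
\]
and from $\sum_jq^K_j=1$ when the population is nonempty. On compact subsets of $\{\beta_\ell>0\}$, the size of subpopulation $\ell$ tends to infinity uniformly. There $\dot F_\ell=f_\ell$ a.e.\ by Lemma~\ref{lem:bd}(b), and (W2) follows from Step 1.

\emph{Step 3: \textup{(W3)}.} Let $[s,t]$ be a compact subinterval of a component $U$ of $\{\beta_{\ell-1}<\alpha\}$. By Lemma~\ref{lem:bd}(e), no mutant of trait $\ell$ is born during $[s,t]$ when $K$ is large. Reproduction and transfer cannot recreate an absent trait. So there is $\zeta^K\in[s,t]$ such that trait $\ell$ is present on $[s,\zeta^K)$ and absent on $(\zeta^K,t]$. Let $\zeta$ be a limit point of $\zeta^K$. On $(\zeta,t]$ we have $\beta_\ell=q_\ell=0$ a.e., and on $[s,\zeta)$ we have $\sum_jq_j=1$ a.e. By Lemma~\ref{lem:bd}(b) and (d), for every $k$,
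\[
\limsup_K\int_s^{\zeta^K}|\dot F^K_\ell-f^K_\ell|\,du\le \frac{C_*\,t}{k}.
\]
Since $R$ is constant on $U$, this gives $\dot\beta_\ell=f_\ell$ a.e.\ on $[s,\zeta)$. If $s=0$ and $z^0_\ell=0$, then $\zeta^K=0$ by (I). Letting $[s,t]$ increase to $U$ and taking a limit point of the times $\zeta$, we obtain (W3).

\medskip
By Proposition~\ref{prop:weak}, every limit point is admissible and determines $q$ and $\lambda$. In particular admissible paths exist. The subsequence criterion for convergence in probability now gives part (i), the convergence in (ii), and the two limits in (iii).

For the last assertion of (iii), apply Step 3 to $[s,t]=[a',b]$. On $[a',\zeta)$ we would have $f_\ell=\dot\beta_\ell=0$ and $\sum_jq_j=1$, which Proposition~\ref{prop:weak} forbids. So $\zeta^K\to a'$, and trait $\ell$ is absent on $[a,b]$ for large $K$. \qed

\section{Proofs of Theorems~\ref{thm:generic} and~\ref{thm:persist}}\label{sec:proof2}

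In this section $z^0$ is standard and $\beta$ is an admissible path. We let $s_0=0$, and denote by $s_1<s_2<\cdots$ the switching times.

\subsection{Proof of Theorem~\ref{thm:generic}(i)}

\begin{lem}\label{lem:phase}
Let $s<t\le\Tr\wedge\Te$. Suppose that $s$ is not critical, that $M(s)\ne\alpha$, and that $(s,t)$ contains no switching time. Then $q$ is constant on $[s,t)$, and
\[
M(u)=1\wedge\big(M(s)+(3-\bar x)(u-s)\big)\quad\text{for }u\in[s,t].
\]
If $\ell$ is free at a time $u\in(s,t)$, then $\beta_\ell(s)>0$ and $\ell$ is free on $(s,u]$.
\end{lem}

\begin{proof}
The vector $q$ can only change at switching times, and $\dot M=r$. This gives the first assertion. If the second fails, there is $u_0\in[s,u)$ such that $\ell$ is free on $(u_0,u]$ but not at $u_0$, and such that $u_0>s$ or $\beta_\ell(u_0)=0$. The time $u_0$ is not critical. So the second line of \eqref{eq:rule} must apply at $u_0$, with $g_\ell>v_{\ell-1}\ge g_{\ell-1}$. As $q_\ell=0$, \eqref{eq:diff} gives $q_{\ell-1}>0$. Thus, throughout $[s,t)$, trait $\ell-1$ is dominant and $g_\ell-g_{\ell-1}$ is a positive constant.

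If $\beta_\ell(u_0)=0$, then $M(u_0)=\alpha$ and $3-\bar x=v_{\ell-1}>0$. So $u_0>s$ and $M<\alpha$ just before $u_0$, which contradicts $u_0<\Tr$. If $\beta_\ell(u_0)>0$, then $u_0>s$. By (A1), $\beta_\ell-\beta_{\ell-1}$ is strictly increasing just before $u_0$, and it equals $-\alpha$ at $u_0$. This contradicts $\beta\in\mathcal D$.
\end{proof}

Since $\alpha\notin\F$, the set $1+\alpha\F$ contains neither $0$ nor $\alpha$. We prove by induction that, as long as $s_k<\Tr\wedge\Te$, the time $s_k$ is not critical and every nonzero $\beta_\ell(s_k)$ lies in $1+\alpha\F$. This is clear for $k=0$.

Assume it for $k$, and let $t=s_{k+1}<\Tr\wedge\Te$. Lemma~\ref{lem:phase} applies on $[s_k,t]$. Let $\ell$ be a trait with $\beta_\ell>0$ just before $t$. There is $m\le\ell$ such that, just before $t$, trait $m$ is free and $\beta_\ell=\beta_m-(\ell-m)\alpha$. By the lemma, $\beta_m(s_k)>0$ and
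\begin{equation}\label{eq:arith}
\beta_\ell(t)-M(t)=\beta_m(s_k)-M(s_k)-(\ell-m)\alpha+(Sq)_m(t-s_k)\ \in\ \alpha\F+(Sq)_m(t-s_k).
\end{equation}
By Lemma~\ref{lem:game}(i), $(Sq)_m\in\F$. Apply \eqref{eq:arith} to a trait $\ell$ that becomes dominant at $t$. For this trait $m=\ell$, $(Sq)_\ell>0$, and the left-hand side is $0$. So $t-s_k\in\alpha\F$. The formula for $M$ in Lemma~\ref{lem:phase} gives $M(t)\in1+\alpha\F$. By \eqref{eq:arith} again, every exponent that is positive just before $t$ has its value at $t$ in $1+\alpha\F$. Hence no exponent hits zero at $t$, and $M(t)\neq\alpha$. This completes the induction.

Finally, let $t=\Te<\Tr$, and let $s_k$ be the last switching time before $t$ (or $s_k=0$ if there is none). Suppose that some trait is positive but not dominant just before $t$. It is then free, since $M<\alpha$ there, and the same computation gives $0=M(t)\in1+\alpha\F$, which is false. So if a single trait is dominant just before $\Te$, only one exponent hits zero at $\Te$. This time is then not critical, $\beta$ vanishes afterwards, and $T_*=\infty$. \qed

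\subsection{Proof of Theorem~\ref{thm:persist}}

Put $d_j=\beta_j-\beta_0$ and $w_j=\beta_j-\beta_{j-1}\ge-\alpha$. Trait $0$ is free whenever $\beta_0>0$. If moreover $j\ge1$ is free, \eqref{eq:diff} gives
\begin{equation}\label{eq:dj}
\dot d_j=\tau(q_0+2q_1+\dots+2q_{j-1}+q_j)-j\delta .
\end{equation}
We want to prove $d_j\le\alpha c_j$ for all $j$. The following lemma passes this bound from one trait to the next.

\begin{lem}\label{lem:prop}
Let $1\le j\le L$, let $\beta_0>0$ on $[s,t]$, and let $\Psi$ be piecewise affine and nonincreasing on $[s,t]$. Let $W=\{u\in[s,t]:d_j(u)+\Psi(u)>\alpha c_{j-1}\}$. Suppose that $d_i+\Psi\le\alpha c_{j-1}$ on $[s,t]$ for all $0\le i<j$, that $s\notin W$, and that $\beta_j>\alpha$ on $W$. Then $d_j+\Psi\le\alpha c_j$ on $[s,t]$.
\end{lem}

\begin{proof}
On $W$ we have $\beta_j>\beta_i$ for all $i<j$. So $j$ is free, $q_i=0$ for $i<j$, and $\dot d_j=\tau q_j-j\delta$. If $j>\rho$, this derivative is negative, so $W$ is empty.

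Let $j<\rho$. Then $j<L$, because $\tau<L\delta$. On $W$ we have $\beta_{j+1}\ge\beta_j-\alpha>0$, so $\dot w_{j+1}\ge\tau q_j-\delta$ by (A1) and \eqref{eq:diff}. Since $(1-\kappa_j)\tau=(j-\kappa_j)\delta$, we get on $W$
\[
\frac{d}{du}\big(d_j+\Psi-\kappa_jw_{j+1}\big)\le(j-\kappa_j)\,\delta\,(q_j-1)\le0 .
\]
At the left end of each component of $W$, the bracket is at most $\alpha c_{j-1}+\alpha\kappa_j=\alpha c_j$. So this bound holds on $W$. Wherever $d_j+\Psi>\alpha c_j$, we thus have $w_{j+1}>0$, hence $q_j=0$ and $\dot d_j<0$. Therefore $d_j+\Psi$ cannot exceed $\alpha c_j$.
\end{proof}

We also note that if $M-\beta_0\le\alpha c$ and $\beta_0>0$ on $[0,t]$, then
\begin{equation}\label{eq:m0}
\beta_0\ge m_0\quad\text{on }[0,t].
\end{equation}
Indeed, this is immediate when $M=1$, and $\dot\beta_0\ge3-\tau>0$ when $M<1$.

\paragraph{Case $m_0>\alpha$.}
On any interval $[0,t]$ where $\beta_0>\alpha$, Lemma~\ref{lem:prop} applies with $\Psi=0$ to $j=1,2,\dots,L$ in turn. It gives $M-\beta_0\le\alpha c$, and so $\beta_0\ge m_0>\alpha$. By continuity, these bounds hold at all times.

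\paragraph{Case of a fine grid.}
Trait $2$ may now be extinct while $d_1>0$, so Lemma~\ref{lem:prop} is not available for $j=1$. Let $n=\lfloor\rho\rfloor$. One checks that
\[
(\rho-1)c=\frac{\rho(\rho-1)}2+\frac{(\rho-n)(1-\rho+n)}2,
\]
so $\rho/2\le c\le n$. With $m_0>0$ and \eqref{eq:fine}, this gives
\begin{equation}\label{eq:num}
\rho\ge5,\qquad\alpha<\frac2\rho\le\min\Big(\frac25,\frac{3-\tau}4\Big),\qquad 3-\tau-2\delta>0 .
\end{equation}
Let $t^\dagger=\inf\{t:d_1(t)>\alpha\}$.

\emph{Step 1: bounds up to $t^\dagger$.} Before $t^\dagger$ and as long as $\beta_0>0$, Lemma~\ref{lem:prop} applies with $\Psi=0$ to all $j\ge2$, since $\beta_j>\alpha c_{j-1}\ge\alpha$ on $W$. With \eqref{eq:m0} and continuity, we get $M-\beta_0\le\alpha c$ and $\beta_0\ge m_0$ up to time $t^\dagger$.

If $M<1$ at a time $t\le t^\dagger$, let $h$ be the time elapsed since $M$ was last equal to $1$. Then $M(t)\ge1-h$ and $M(t)\ge\beta_0(t)\ge(3-\tau)h$. Hence $M\ge(3-\tau)/(4-\tau)>\alpha$ up to time $t^\dagger$.

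For $j>2\rho$, \eqref{eq:dj} shows that $d_j$ decreases strictly when $j$ is free. So, up to time $t^\dagger$, $\sup d_j\le(\sup d_{j-1}-\alpha)_+$. As $c\le n$, we get $d_j\le0$ for $j\ge\lfloor2\rho\rfloor+n$. Such a trait cannot be dominant on an interval, since it would then be free with $d_j\equiv0$. Hence $\bar x\le3\tau$ a.e.\ before $t^\dagger$.

It remains to prove that $t^\dagger=\infty$. Suppose not.

\emph{Step 2: trait $2$ dies out while $d_1>0$.} Let $s$ be the last zero of $d_1=w_1$ before $t^\dagger$. On $(s,t^\dagger]$ and slightly beyond, $w_1>0$, so that $q_0=0$, trait $1$ is free and $\dot w_1=\tau q_1-\delta$. Since $w_1$ increases just after $s$ and just after $t^\dagger$, trait $1$ is dominant at both times. In particular, $d_j(s)\le0$ for all $j$, and $\beta_2(s)\ge M(s)-\alpha>0$.

Let $Y=w_1-w_2$. Then $Y(s)\le\alpha$, and $\dot Y\le-\tau q_2$ as long as $\beta_2>0$. If $\beta_2$ stayed positive on $[s,t^\dagger]$, we would have $w_2=w_1-Y>0$ just after $t^\dagger$. This would give $q_1=0$ there, a contradiction. So $\beta_2$ has a first zero $u$ in $(s,t^\dagger]$. On $(s,u)$ we have $Y\le\alpha$ and $w_1>0$, so $w_2>-\alpha$. Thus trait $2$ is free there, and $\dot Y=-\tau q_2$. When $M<1$, $g_2\ge3-2\delta-\tau>0$. Since $\beta_2$ decreases just before $u$, we must have $M(u)=1$.

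\emph{Step 3: $w_1(u)$ is small.} On $[s,u]$, put
\[
\Psi=\frac{\rho-2}{\rho}\Big(Y+\frac{\alpha}{\rho-1}\Big).
\]
This function is nonincreasing and at most $\alpha\kappa_2$. Hence $d_i+\Psi\le\alpha c_2$ for $i=0,1$, and also for $i=2$ when $d_2\le\alpha$. When $d_2>\alpha$, we have $q_0=q_1=0$, and the derivative of $d_2+\Psi$ is $2\delta(q_2-1)\le0$. So $d_2+\Psi\le\alpha c_2$ on $[s,u]$. Lemma~\ref{lem:prop} now applies on $[s,u]$ to $j=3,\dots,L$ in turn, since $d_j>\alpha c_2-\alpha\kappa_2=\alpha$ on $W$. It gives $M-\beta_0+\Psi\le\alpha c$. At time $u$, using $M(u)=1$ and $Y\le\alpha$,
\[
0=\beta_2=\beta_0+2w_1-Y\ge m_0+2w_1+\Psi-Y\ge m_0+2w_1-\frac{\alpha}{\rho-1}.
\]
Hence $w_1(u)<\alpha/(2(\rho-1))$.

\emph{Step 4: trait $1$ has no time to come back.} At time $u$ we have $\beta_1\le\alpha$ and $M=1$. Let $u'\in(u,t^\dagger]$ be the first time after $u$ at which trait $1$ is dominant. On $(u,u')$, $w_1$ decreases at speed $\delta$ and stays positive. So $u'-u<\alpha/(2(\tau-\delta))$. On the same interval, $\beta_1-M$ has derivative $(Sq)_1=\bar x-\delta-\tau\le2\tau-\delta$. Therefore
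\[
1-\alpha\le\frac{2\rho-1}{2\rho-2}\,\alpha\le\frac98\,\alpha .
\]
This gives $\alpha\ge8/17$, which contradicts \eqref{eq:num}. So $t^\dagger=\infty$.

The statement on $N^K_0$ follows from Theorem~\ref{thm:main}(i). \qed

\subsection{Proof of Theorem~\ref{thm:generic}(ii)}

\emph{Case \textup{(a)}.} If $\tau<\delta$, the constant path is admissible and has no critical time. If $L\delta<3$, then $\bar x<3$ at all times, so $M\equiv1$ and part (i) applies.

\emph{Case \textup{(b)}.} We follow the computation of the first phases in \cite[Section 5]{CMT}. We prove by induction that, whenever $s_k$ exists, $M$ is nonincreasing on $[0,s_k]$, $M(s_k)=1$ unless $k\delta>3$, and
\begin{equation}\label{eq:wave}
\beta_{k+i}(s_k)=(M(s_k)-i\alpha)_+\quad(0\le i\le L-k),\qquad
\beta_{k-1-i}(s_k)=(M(s_k)-\alpha c_i)_+\quad(0\le i<k).
\end{equation}
This holds for $k=0$. Assume it for $k$. Then $q(s_k)$ is the point mass at $k$. Until the next switching time, $M$ is nonincreasing and $k$ is the only dominant trait. In particular there is no rescue, so part (i) and Lemma~\ref{lem:phase} apply.

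The traits $\ell\ge k+2$ are not free at $s_k$ and satisfy $g_\ell<g_{\ell-1}$. By \eqref{eq:rule} and Lemma~\ref{lem:phase}, they are never free in this phase. Neither are the traits with $\beta_\ell(s_k)=0$. Any trait $\ell<k$ with $\beta_\ell(s_k)>0$ satisfies $k-\ell<\rho$. This is clear if $\tau>L\delta$. If $m_0<0$, it follows from \eqref{eq:wave}, because $\alpha c_i>1$ for $i\ge\lfloor\rho\rfloor$. So $S_{\ell k}<0$ for such a trait.

Thus only trait $k+1$ can become dominant. If it does, then $s_{k+1}=s_k+\alpha/(\tau-\delta)$. In that case, for $0\le i<k\wedge\lfloor\rho\rfloor$, consider on $[s_k,s_{k+1}]$ the function
\[
h_i(t)=M(t)-\alpha c_i-(\tau-(i+1)\delta)(t-s_k).
\]
It decreases in $t$ and ends at $M(s_{k+1})-\alpha c_{i+1}$. It also decreases in $i$, as one sees at the two endpoints. By \eqref{eq:rule}, $\beta_{k-1-i}=(h_i)_+$, and the remaining lower traits stay at $0$. This proves \eqref{eq:wave} for $k+1$.

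So there are at most $L$ switching times, $\Tr=\infty$, and each phase has a single dominant trait. Part (i) gives $T_*=\infty$.

\emph{Cases \textup{(c)} and \textup{(d)}.} We have $m_0\ne0$ since $\alpha\notin\F$, and $\tau\neq L\delta$ by (H). By case (b), we may assume $m_0>0$ and $\tau<L\delta$. Theorem~\ref{thm:persist} then gives $\Tr=\Te=\infty$, and part (i) applies. \qed

\appendix

\section{Equilibria of the fitness matrix}\label{app:game}

\begin{lem}\label{lem:game}
Assume $\tau/\delta\notin\Z$.
\begin{description}
\item[\textmd{(i)}] Let $q$ be a probability vector carried by $A=\{i_1<\dots<i_n\}$, with $(Sq)_i=0$ for all $i\in A$. Then $n$ is odd, $q$ is determined by $A$, its entries lie in $\mathbb Q(\delta,\tau)$, and $\bar x(q)\in\delta\Z$. For $\ell\notin A$, $(Sq)_\ell$ lies in $\tau+\delta\Z$ or in $-\tau+\delta\Z$.
\item[\textmd{(ii)}] Let $J\ne\emptyset$ and $\epsilon\in\{-1,1\}$. There is exactly one probability vector $q$ carried by $J$ such that $\epsilon(Sq)_\ell\le0$ for all $\ell\in J$. It satisfies $(Sq)_\ell=0$ whenever $q_\ell>0$.
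\end{description}
\end{lem}

\begin{proof}
(i) We have $(Sq)_\ell=\bar x(q)-\ell\delta+\tau\sum_j\sign(\ell-j)q_j$. Subtracting the equations for $i_k$ and $i_{k+1}$ gives
\begin{equation}\label{eq:pairs}
\tau(q_{i_k}+q_{i_{k+1}})=(i_{k+1}-i_k)\delta,\qquad 1\le k<n .
\end{equation}
So $\tau q(B)\in\delta\Z$ for every block $B$ made of an even number of consecutive points of $A$. Since $q(A)=1$ and $\tau\notin\delta\Z$, $n$ is odd. The equations \eqref{eq:pairs} with odd $k$, together with $q(A)=1$, determine $q_{i_n}$. The other entries then follow from \eqref{eq:pairs}. The equation $(Sq)_{i_1}=0$ reads $\bar x(q)=i_1\delta+\tau q(A\setminus\{i_1\})$, so $\bar x(q)\in\delta\Z$.

If $\ell\notin A$, one of the two blocks into which $\ell$ cuts $A$, say $B$, has an even number of points. Then $\sum_j\sign(\ell-j)q_j=\pm(1-2q(B))$, and the last claim follows.

(ii) The zero-sum game with the antisymmetric matrix $(\epsilon S_{\ell j})_{\ell,j\in J}$ has value $0$, so the minimax theorem gives existence. Let $q'$ and $q''$ be two solutions, and let $q=(q'+q'')/2$, with support $A$. Since $q\cdot Sq=0$ and $\epsilon Sq\le0$ on $J$, the vector $Sq$ vanishes on $A$. As $\epsilon Sq'$ and $\epsilon Sq''$ are both nonpositive on $A$, they vanish there too. By (i), $q'=q''$.
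\end{proof}

\section{Birth and death estimates}\label{app:bd}

In the statement below, times are on the scale $\log K$, and $Z(t)=N^K_\ell(t\log K)$. The constant $C_*$ does not depend on $K$ or $T$, and may change from line to line.

\begin{lem}\label{lem:bd}
There are a constant $C_0$ and decompositions $\beta^K_\ell=\beta^K_\ell(0)+F^K_\ell+R^K_\ell+\varepsilon^K_\ell$, with $F^K_\ell$ and $R^K_\ell$ absolutely continuous and null at $0$, such that the following hold for all $T$.
\begin{description}
\item[\textmd{(a)}] $\vartheta_K:=\inf\{t:|N^K(t\log K)|\ge C_0K\}\to\infty$ and $\sup_{t\le T\wedge\vartheta_K}|\varepsilon^K_\ell(t)|\to0$ in probability.
\item[\textmd{(b)}] Before $\vartheta_K$, $|\dot F^K_\ell|\le C_*$, and $|\dot F^K_\ell-f^K_\ell|\le C_*(1/Z+p_K)$ when $Z\ge1$.
\item[\textmd{(c)}] $R^K_0=0$. For $\ell\ge1$ and $y^K=\beta^K_{\ell-1}-\alpha_K-\beta^K_\ell$, we have
$\frac\delta4K^{y^K}\ind_{y^K>0}\le\dot R^K_\ell\le4K^{y^K}$.
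\item[\textmd{(d)}] For each $k$, the supremum of $\int_s^t\ind_{1\le Z(u)\le k}\,du$, over all intervals $[s,t]\subset[0,T\wedge\vartheta_K]$ during which no mutant of trait $\ell$ is born, tends to $0$ in probability.
\item[\textmd{(e)}] For each $\eta>0$, the probability that a mutant of trait $\ell$ is born at some time $t\le T$ with $\beta^K_{\ell-1}(t-)\le\alpha-\eta$ tends to $0$.
\end{description}
\end{lem}

\begin{proof}
Transfers do not change $|N^K|$. When $|N^K|=n$, the drift of $2^{|N^K|}$ in the original time scale is at most $n2^n(4-\frac12(1+Cn/K))$. This is nonpositive for $n\ge n_0:=7K/C$. Hence
\[
\PP(\vartheta_K\le T)\le2^{-C_0K}\big(2^{|N^K(0)|}+4n_02^{n_0}T\log K\big),
\]
which tends to $0$ if $C_0$ is large enough.

In the original time scale, $N^K_\ell$ increases by one at rate $BN^K_\ell+\Gamma$ and decreases by one at rate $DN^K_\ell$, where
\[
B=(4-\ell\delta)(1-p_K\ind_{\ell<L})+\tau\sum_{j<\ell}q^K_j,\qquad
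D=1+\lambda^K+\tau\sum_{j>\ell}q^K_j,\qquad
\Gamma=(4-(\ell-1)\delta)\,p_KN^K_{\ell-1}.
\]
We have $B\le4+\tau$, $D\ge1$ and $|B-D-f^K_\ell|\le4p_K$. Before $\vartheta_K$, $D\le C_*$. Dynkin's formula for $\log(1+Z)$ gives the decomposition, with
\[
\dot F^K_\ell=BZ\log\frac{Z+2}{Z+1}-DZ\log\frac{Z+1}{Z},\qquad\dot R^K_\ell=\Gamma\log\frac{Z+2}{Z+1},
\]
where $\dot F^K_\ell=0$ if $Z=0$, and $\varepsilon^K_\ell$ is a local martingale. For $Z\ge1$, both $Z\log\frac{Z+2}{Z+1}$ and $Z\log\frac{Z+1}{Z}$ lie in $[\frac{Z}{Z+2},1]$. This proves (b).

For (c), use $\frac1{2(Z+1)}\le\log\frac{Z+2}{Z+1}\le\frac1{Z+1}$ and $\delta\le4-(\ell-1)\delta\le4$. Note also that $y^K>0$ implies $N^K_{\ell-1}\ge1$, hence $N^K_{\ell-1}\ge(1+N^K_{\ell-1})/2$.

Stopped at $\vartheta_K$, $\varepsilon^K_\ell$ is a square integrable martingale with
\[
\langle\varepsilon^K_\ell\rangle_t\le\frac{C_*t+R^K_\ell(t)}{\log K}.
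\]
Taking expectations in the decomposition shows that $\mathbb E\,R^K_\ell(T\wedge\vartheta_K)\le C_*(1+T)$. Doob's inequality completes the proof of (a).

For (d), let $\theta=1/(2(4+\tau))$. Let $\widetilde\varepsilon^K$ be $1/\log K$ times the compensated sum of the jumps of $\theta^Z$, leaving out those caused by mutant births. Its bracket is at most $C_*t/\log K$ before $\vartheta_K$, because $Z\theta^{2Z-2}$ is bounded. So $\sup_{t\le T\wedge\vartheta_K}|\widetilde\varepsilon^K(t)|\to0$ in probability. On an interval $[s,t]$ without mutant births,
\[
\frac{\theta^{Z(t)}-\theta^{Z(s)}}{\log K}=\int_s^t(1-\theta)Z\theta^{Z-1}(D-\theta B)\,du+\widetilde\varepsilon^K(t)-\widetilde\varepsilon^K(s).
\]
The integrand is at least $\frac14\theta^{k-1}\ind_{1\le Z\le k}$, and (d) follows.

Finally, the expected number of the births considered in (e) is at most $4T(\log K)K^{\alpha-\eta-\alpha_K}$, which tends to $0$.
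\end{proof}

\end{document}
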